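# Quasi-invariants of reflection groups over p-local rings and in characteristic p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest and Chalykh proved that the quasi-invariants of a complex reflection group are free over the invariants in characteristic zero. We prove an integral form of this theorem for every complex reflection group, under an explicit condition on the base-$p$ digits of the multiplicity. For $S_n$ and every odd prime $p\ne n-1$ we determine exactly when the integral theorem holds. This proves the prediction of Ren and Xu that the Hilbert series is unchanged for $p>mn$. It also leads to counterexamples to both of their general conjectures in characteristic $p$.

## 1. Results

Let $W\subset GL(V)$ be a finite complex reflection group with arrangement $\mathcal A$. For $H\in\mathcal A$ let $\alpha_H$ be an equation of $H$ and $W_H$ its pointwise stabilizer. Put
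$$n_H=|W_H|,\qquad e_{H,i}=n_H^{-1}\sum_{w\in W_H}(\det w)^{-i}w\quad(i\in\mathbb Z/n_H),\qquad \delta=\prod_H\alpha_H .$$
A *multiplicity* is a $W$-invariant array of integers $k=(k_{H,i})$ with $k_{H,0}=0$. For $k\ge0$ and a coefficient ring $A$, set
$$Q_k(A)=\{f\in A[V]:\ \alpha_H^{n_Hk_{H,i}}\mid e_{H,-i}f\ \text{ for all }H,i\}.$$
For a Weyl group and constant multiplicity $m$, the condition is $\alpha_H^{2m+1}\mid(1-s_H)f$.

We use a discrete valuation ring $O$, with fraction field $K$ and residue field $F$ of characteristic $p$, in one of two settings.

* **(I)** $p\nmid|W|$, and $K$ is a number field splitting $W$ and all $W_H$. The ring $O$ is the localization of its integers at a prime over $p$. We take $V$ to be a $W$-stable $O$-lattice and the $\alpha_H$ primitive. For Weyl groups, $O=\mathbb Z_{(p)}$.
* **(II)** $W=S_n$ permutes $x_1,\dots,x_n$, the prime $p$ is odd, and $O=\mathbb Z_{(p)}$.

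### Previous work

Over $\mathbb C$, the module $Q_k$ is free over $\mathbb C[V]^W$. This is due to Etingof–Ginzburg [EG] and Berest–Etingof–Ginzburg [BEG1] for Coxeter groups, and to Berest–Chalykh [BC, Theorem 1.1] in general. Generic freeness extends it to all primes outside an unspecified finite set.

For $S_n$, Ren and Xu [RX] showed that the Hilbert series changes in characteristic $p$ if
$$\frac{mn(n-2)+\binom n2}{n(n-2)j+\binom n2-1}\le p^a\le\frac{mn}{nj+1}\quad\text{for some }a,j\ge0.\tag{1}$$
Their Conjecture 2.9 says that (1) is also necessary, and in particular that nothing changes for $p>mn$. Their Conjecture 2.10 asserts, among other things, that $Q_m(\mathbb F_p)$ is free for every odd $p$.

Wang [W1] and Wang–Yee [WY] treated $S_3$. Recently Wang [W2] proved freeness for dihedral groups with $p\nmid|W|$ and determined when their Hilbert series changes. These results concern rank two. I know of no explicit freeness criterion in arbitrary rank.

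### New results

Define the *width* and the *Frobenius twist* of a multiplicity by
$$\operatorname{wd}(k)=\sum_Hn_H\big(\max_ik_{H,i}-\min_ik_{H,i}\big),\qquad(\operatorname{Fr}k)_{H,pi}=p\,k_{H,i}.$$

**Theorem A.** *In setting (I), let $k\ge0$ be a finite sum $k=\sum_j\operatorname{Fr}^jk^{(j)}$, where the $k^{(j)}$ are multiplicities of arbitrary sign with $\operatorname{wd}(k^{(j)})<p$. Then $Q_k(O)$ is free of rank $|W|$ over $O[V]^W$, and $Q_k(O)\otimes F=Q_k(F)$.*

*Hence $Q_k(F)$ is free and has the characteristic zero Hilbert series. Its ring of differential operators is isomorphic to that of $F[V]$, and so is simple.*

This extends both main theorems of [BC]. It covers every prime $p>\operatorname{wd}(k)$ not dividing $|W|$, and infinitely many $k$ for each large $p$.

For Weyl groups we find the exact condition. For a power $q$ of $p$, let $r\in[0,q-1]$ be the residue of $m$ modulo $q$, and put $\mu_q(m)=\min(r,q-1-r)$. Call $m\ge0$ **$h$-admissible** if
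$$h\,\mu_q(m)<q\quad\text{for every power $q$ of $p$.}$$

**Theorem B.** *Let $h$ be the Coxeter number of $W$, and assume one of the following:*

* **(S)** *$W=S_n$ with $n\ge3$, so $h=n$, and $p$ is odd;*
* **(W)** *$W$ is an irreducible Weyl group of rank at least $2$, and $p>2|\mathcal A|$.*

*Consider the statements:*

* (a) *$Q_m(\mathbb Z_{(p)})$ is free over $\mathbb Z_{(p)}[V]^W$;*
* (b) *$Q_m(\mathbb F_p)$ and $Q_m(\mathbb Q)$ have the same Hilbert series;*
* (c) *$m$ is $h$-admissible.*

*Then (a)⇒(b)⇒(c). All three are equivalent in case (S) if $p\ne n-1$, and in case (W) if $p\not\equiv-1\pmod h$ or $p>hm$.*

**Theorem C.** *In case (S), let $m$ be $3$-admissible. Then $Q_m(\mathbb F_p)$ is free over the symmetric polynomials if and only if (a) holds. In particular, for $p>3m$, the module $Q_m(\mathbb F_p)$ is free if and only if $p>mn$.*

The consequences for [RX] are as follows.

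* The prediction for $p>mn$ is true.
* Conjecture 2.9 is false. For $(n,m,p)=(4,4,7)$ we have $4\mu_7(4)=8>7$, while (1) has no solution.
* Conjecture 2.10 is false whenever $3m<p\le mn$, for example for $(n,m,p)=(4,2,7)$.

Some cases remain open. For $S_n$ and odd $p$, Theorem B leaves undecided only $p=n-1$ with $m$ of the form $\lfloor p^a/n\rfloor$ (see Lemma 4). The condition in Theorem A is only sufficient. The characteristic zero theory of [BC] is an input to all the proofs.

## 2. Vector-valued quasi-invariants

Let $A\in\{K,O,F\}$, $S=A[V]$ and $R=S^W$. In both settings $R$ is a polynomial ring compatible with base change, and $S$ is free over $R$.

The $\alpha_H$ remain pairwise non-proportional over $F$. In setting (I) this holds because the fixed space of $\langle W_H,W_{H'}\rangle$ has the same dimension over $K$ and over $F$.

A *lattice* is an $AW$-module that is free of finite rank over $A$. For a lattice $\tau$ and an invariant integer array $\nu=(\nu_{H,i})$, put
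$$L_\nu(\tau)=\{\varphi\in S[\delta^{-1}]\otimes\tau:\ \operatorname{ord}_H(1\otimes e_{H,i})\varphi\ge\nu_{H,i}\text{ for all }H,i\},$$
$$\delta_{\nu,\tau}=\prod_{H,i}\alpha_H^{\nu_{H,i}\operatorname{rk}(e_{H,i}\tau)}.$$
This is a finitely generated graded $S$-module with a diagonal $W$-action. Writing $S_H=S_{(\alpha_H)}$, its localization at $(\alpha_H)$ is
$$L^H_\nu(\tau)=\bigoplus_i\alpha_H^{\nu_{H,i}}S_H\otimes e_{H,i}\tau .$$
At any other height one prime $\mathfrak q$ its localization is $S_{\mathfrak q}\otimes\tau$. It is the intersection of these localizations, so it is reflexive.

Put $\hat k=(n_Hk_{H,i})$ and $\mathbf Q_k(\tau)=L_{\hat k}(\tau)$. As in [BC, §3.2], the map $f\mapsto\sum_w w(f)\otimes w$ identifies $Q_k(A)$ with $\mathbf Q_k(AW)^W$.

For Weyl groups, an integer $\nu$ denotes the array $\nu_{H,0}=0$, $\nu_{H,1}=\nu$. Then
$$\mathbf Q_m=L_{2m},\qquad L_{-\nu}(\tau^*)=\operatorname{Hom}_S(L_\nu(\tau),S),\qquad Q_m(A)=L_{2m+1}(AW)^W.$$

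**Lemma 1.**

1. *A family of $\operatorname{rk}\tau$ elements of $L_\nu(\tau)$ is a basis if and only if its determinant is a unit times $\delta_{\nu,\tau}$. The same holds after localization.*
2. *For $\tau$ over $O$, the module $L_\nu(\tau)\otimes F$ embeds in $L_\nu(\tau_F)$ and has the Hilbert series of $L_\nu(\tau_K)$. Moreover, $L_\nu(\tau)$ is free if and only if $L_\nu(\tau_F)$ is free and has that Hilbert series.*
3. *For a Weyl group and odd $\nu$, we have $L_\nu(\tau)=S\otimes_RL_\nu(\tau)^W$.*

*Proof.* (1) This is Saito's criterion. A map of reflexive modules is an isomorphism if it is one at all height one primes.

(2) The module $L_\nu(\tau)$ is $O$-saturated in $O[V][\delta^{-1}]\otimes\tau$, which gives the first assertion. A basis reduces to a basis by (1). Conversely, if the Hilbert series agree, the embedding is onto. A homogeneous basis then lifts to a basis by Nakayama's lemma.

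(3) Since $\nu$ is odd, $L_\nu^H(\tau)$ has an $s_H$-invariant basis. Hence $L_\nu(\tau)$ is stable under the divided differences $\alpha_H^{-1}(1-s_H)$.

In our settings the torsion index is invertible. So by [D] there are $a_i,b_i\in S$ with $\sum a_i\partial_{w_0}b_i=1$ in $\operatorname{Frac}(S)\rtimes W$, where $\partial_{w_0}$ is the longest divided difference. Thus $L_\nu(\tau)$ is generated by its invariants. Injectivity follows from flatness of $S$ over $R$ and Galois descent. ∎

Call $\tau$ **$k$-balanced** if $\mathbf Q_k(\tau)$ has a homogeneous basis lying in a single degree. Equivalently, there is a homogeneous equivariant isomorphism $Y:S\otimes\sigma\to\mathbf Q_k(\tau)$ for some lattice $\sigma$.

### Input from characteristic zero

For irreducible $\tau$, let $c_\tau(\kappa)$ be the scalar by which $\sum n_H\kappa_{H,i}e_{H,i}$ acts on $\tau$. It is a linear form in $\kappa$ with integer coefficients. Let $M_\kappa(\sigma)=S\otimes\sigma$ be the standard module of the rational Cherednik algebra. We use these facts from [BC, 7.6, 7.12, 7.13, 7.15, 7.18 and §8.2].

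* For integral $k$, the module $\mathbf Q_k(\tau)$ is stable under the Dunkl operators
$$T_\xi=\partial_\xi-\sum_{H,i}\frac{\alpha_H(\xi)}{\alpha_H}n_Hk_{H,i}e_{H,i}.$$
It is generated in degree $c_\tau(k)$ and is isomorphic to $M_k(\mathrm{kz}_{-k}\tau)$, which is simple.
* The permutations $\mathrm{kz}_k$ of $\operatorname{Irr}W$ are additive in $k$ and preserve the linear forms $c_\tau$.
* If a copy of $\rho$ in degree $i$ of $M_\kappa(\sigma)$ is killed by all $T_\xi$, then $i=c_\rho(\kappa)-c_\sigma(\kappa)$.

In particular, irreducible representations over $K$ are balanced. The degree of a balanced basis is forced by Lemma 1(1). So Lemma 1(2) gives:
$$\text{if $\tau_K$ is irreducible, then $\tau$ is $k$-balanced}\iff\tau_F\text{ is $k$-balanced.}\tag{2}$$

### Frobenius factorization

For a matrix or a representation over $F$, the superscript $[q]$ means that all matrix entries are raised to the $q$-th power. Ren and Xu used $q$-th powers to construct individual quasi-invariants. The next lemma, analogous to Steinberg's tensor product theorem, produces whole bases.

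**Lemma 2.** *Let $q=p^a$, where either $a=0$ or $A=F$. Let $\sigma,\tau$ be $W_H$-lattices and $Y:S_H\otimes\sigma\to L^H_{\hat k}(\tau)$ a $W_H$-equivariant isomorphism. If $|\nu_{H,i}-\nu_{H,j}|\le q$ for all $i,j$, then*
$$Y^{[q]}L^H_\nu(\sigma^{[q]})=L^H_{\nu+\operatorname{Fr}^a\hat k}(\tau^{[q]}).$$
*Consequently, if $Y:S\otimes\sigma\to\mathbf Q_k(\tau)$ is a $W$-equivariant isomorphism and the inequalities hold for all $H$, the same formula holds without the superscript $H$.*

*Proof.* Use bases of $W_H$-eigenvectors. Write $Y=DG$, where $D$ acts on $e_{H,i}\tau$ by $\alpha_H^{n_Hk_{H,i}}$ and $G$ is invertible over $S_H$. The matrix $D$ is equivariant, hence so is $G$.

The group $W_H$ acts trivially on $S_H/(\alpha_H)$. Therefore $G$ and $G^{-1}$ are block diagonal modulo $\alpha_H$ for the eigenspace decompositions. In particular $\sigma\cong\tau$ as $W_H$-modules.

The off-diagonal blocks of $G^{[q]}$ and of its inverse are divisible by $\alpha_H^q$. By the bound on $\nu$, the matrix $G^{[q]}$ maps $L_\nu^H(\sigma^{[q]})$ onto $L_\nu^H(\tau^{[q]})$. Finally, $D^{[q]}$ multiplies $e_{H,qi}\tau^{[q]}$ by $\alpha_H^{qn_Hk_{H,i}}$.

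The global statement follows because $Y$ is invertible over $S[\delta^{-1}]$. ∎

## 3. Proof of Theorem A

**Proposition 3.** *In setting (I), if $\operatorname{wd}(k)<p$, then every $O$-lattice $\tau$ with $\tau_K$ irreducible is $k$-balanced.*

*Proof.* Put $D^+=\sum_Hn_H\max_ik_{H,i}$ and $D^-=\sum_Hn_H\min_ik_{H,i}$. Taking traces shows that every $c_\rho(k)$ lies in $[D^-,D^+]$. Let $g=c_\tau(k)$ and $j=D^+-g$, so $0\le j<p$.

Let $\sigma$ be the degree $g$ part of $\mathbf Q_k(\tau)$. The multiplication map $Y:S\otimes\sigma\to\mathbf Q_k(\tau)$ becomes the isomorphism $M_k(\sigma_K)\cong\mathbf Q_k(\tau_K)$ over $K$.

Consider the Shapovalov map on the degree $j$ part of $M_\kappa(\sigma)$:
$$B(\kappa):S_j\otimes\sigma\to\operatorname{Hom}(\operatorname{Sym}^jV,\sigma),\qquad u\mapsto(\xi_1\cdots\xi_j\mapsto T_{\xi_1}\cdots T_{\xi_j}u).$$
Its entries lie in $O[\kappa]$, because $f-wf\in\alpha_HS$ for $w\in W_H$. Since $j<p$, the determinant of $B(0)$ is a unit.

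If $\det B(\kappa)=0$ at a complex point, then $M_\kappa(\sigma)$ has a singular vector in some degree $1\le i\le j$. By the Nullstellensatz,
$$\det B(\kappa)=\det B(0)\prod\frac{i+c_\sigma(\kappa)-c_\rho(\kappa)}{i},$$
where the product runs over some multiset of pairs $(i,\rho)$ with $1\le i\le j$.

At $\kappa=k$ no factor vanishes, since $M_k(\sigma)$ is simple. Each numerator is an integer of absolute value at most $D^+-D^-<p$. So $B(k)$ is invertible over $O$.

The Dunkl operators preserve $\mathbf Q_k(\tau)=\mathbf Q_k(\tau_K)\cap(O[V][\delta^{-1}]\otimes\tau)$. If $\varphi\in\mathbf Q_k(\tau)$ has degree $D^+$ and $\varphi=Yu$ over $K$, then $B(k)u$ is therefore integral. Hence $u$ is integral.

Apply this to $\varphi=f\otimes v$, where $f=\prod_H\alpha_H^{n_H\max_ik_{H,i}}$ and $v\in\tau$. We obtain an integral matrix $Z$ with $YZ=f\cdot\mathrm{Id}$. So $\det Y$ is nonzero over $F$. It lies in $K^\times\delta_{\hat k,\tau}$, so it is a unit times $\delta_{\hat k,\tau}$. Lemma 1(1) finishes the proof. ∎

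*Proof of Theorem A.* Reduction is a bijection between the irreducible representations over $K$ and over $F$, and $\tau\mapsto\tau^{[p]}$ permutes the latter. We show that they are all $k$-balanced, by induction on the number of digits. No sign condition on $k$ is needed for this.

Write $k=k^{(0)}+\operatorname{Fr}k'$. By induction, $\mathbf Q_{k'}(\tau)\cong S\otimes\sigma$ over $F$. Here $\sigma$ is irreducible, by (2) and the characteristic zero theory. Since $\operatorname{wd}(k^{(0)})<p$, Lemma 2 gives
$$\mathbf Q_k(\tau^{[p]})\cong\mathbf Q_{k^{(0)}}(\sigma^{[p]})$$
up to a shift of degree. Proposition 3 completes the induction.

The lattice $OW$ is a direct sum of lattices in irreducible representations. By (2), $\mathbf Q_k(OW)$ is free over $S$, hence over $R$, and it reduces to $\mathbf Q_k(FW)$. Taking $W$-invariants gives a graded direct summand and commutes with reduction. This proves the assertions on freeness and Hilbert series.

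The last assertion follows by a standard argument. The differential operators of $F(V)$ are the maps that are $F(V)^q$-linear for some $q$. Those of $Q_k(F)$ are the ones preserving $Q_k(F)$.

For large $q$, the space $Q_k(F)$ is a module over the ring $S^q$ of $q$-th powers, since each $f^q$ is $W_H$-invariant modulo $\alpha_H^q$. It is Cohen–Macaulay, so it is free over $S^q$, of the same rank as $S$. An $S^q$-linear isomorphism $S\to Q_k(F)$ extends to an invertible differential operator of $F(V)$. Conjugation by it identifies the two rings of differential operators. ∎

## 4. Admissible multiplicities

From now on $W$ is a Weyl group, $O=\mathbb Z_{(p)}$ and $F=\mathbb F_p$. Thus $\tau^{[q]}=\tau$ for every representation over $F$.

**Lemma 4.** *Let $h\ge3$, let $p$ be odd, and let $m\ge1$ be $h$-admissible. Then $p\ge h-1$, and*
$$2m+1=2qt\pm(2\mu+1)$$
*with $q$ a power of $p$, $t\ge1$, and $\mu<m$ admissible. Either $q=1$, $\mu=0$ and the sign is $+$, or $2\mu+2\le q$. Moreover, one of the following holds:*

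* (i) *$ht<p$;*
* (ii) *the sign is $-$ and $ht=p$;*
* (iii) *the sign is $-$, $ht=p+1$, $m=\lfloor pq/h\rfloor$ and $\mu=\lfloor q/h\rfloor$.*

*Proof.* Suppose $p\le h-2$. Then $\mu_p(m)=0$. If $\mu_q(m)=0$ with $q\ge p$, then $\mu_{pq}(m)\equiv0$ or $-1\pmod q$. Also $\mu_{pq}(m)<pq/h\le q-1$, so $\mu_{pq}(m)=0$. By induction $m=0$, a contradiction.

If $2m+1<p$, take $q=1$ and $t=m=\mu_p(m)$.

Otherwise choose $q\ge p$ with $q\le2m+1<pq$. Then $m=\mu_{pq}(m)$, so $hm<pq$. Put $\mu=\mu_q(m)$. It is admissible, because $\mu_{q'}(\mu)=\mu_{q'}(m)$ for $q'\le q$ and $h\mu<q$. Also $2\mu+1<q$. Hence $\mu<m$, and $m=qt+\mu$ or $m=qt-1-\mu$ with $t\ge1$.

In the first case $ht<p$. In the second,
$$(pq-hm)+(q-h\mu)=h+q(p+1-ht).$$
Both brackets on the left are positive and $q\ge h-1$, so $ht\le p+1$. If equality holds, both brackets lie in $[1,h-1]$, which gives (iii). ∎

## 5. The reflection representation of $S_n$

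Assume (S). Let $U=O^n/O(1,\dots,1)$, so that $U^*=\{a\in O^n:\sum a_j=0\}$. For $\nu\ge0$, the module $L_\nu(U)$ consists of the classes of $(f_1,\dots,f_n)$ with $(x_i-x_j)^\nu\mid f_i-f_j$.

Write $x^j=(x_1^j,\dots,x_n^j)$. By the Vandermonde determinant, $x,x^2,\dots,x^{n-1}$ is a basis of $L_1(U)$.

We use integrals of the kind introduced in [FV]; see also [AEFY]. Put $P(z)=\prod_i(z-x_i)$. For $t\ge1$ and $a\in U^*$, define
$$(Y_ta)_i=\int_0^{x_i}P(z)^t\sum_j\frac{a_j}{z-x_j}\,dz .$$
The integrand lies in $(z-x_i,z-x_j)^{2t-1}$ for all $i\neq j$. So $Y_t$ is an equivariant map $S\otimes U^*_{\mathbb Q}\to L_{2t}(U_{\mathbb Q})$ of degree $nt$.

The map $a\mapsto P\sum a_j/(z-x_j)$, from $U^*$ to polynomials of degree at most $n-2$ in $z$, has determinant $\pm\delta$. The Dixon–Anderson integral [A] states that
$$\det\Big(\int_{x_i}^{x_{i+1}}z^{j-1}P^{t-1}dz\Big)_{i,j=1}^{n-1}=\pm\frac{(t-1)!^n}{(nt-1)!}\,\delta^{2t-1}.$$
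Therefore
$$\det Y_t=\pm\frac{(t-1)!^n}{(nt-1)!}\,\delta^{2t}.\tag{3}$$
Thus $Y_t$ is an isomorphism over $\mathbb Q$. By Lemma 2 with $q=1$, the module $L_{2m+1}(U_{\mathbb Q})$ has a basis in degrees $nm+1,\dots,nm+n-1$.

**Proposition 5.** *If $m$ is $n$-admissible, then $L_{2m+1}(U)$ is free, with a basis in these degrees. The case $p=n-1$ is allowed.*

*Proof.* By Lemma 1(2) it suffices to prove this over $F$. We use induction on $m$ and Lemma 4.

*Cases (i) and (ii).* The integrand has degree at most $nt-2\le p-2$ in $z$, so $Y_t$ is integral. By (3) it is an isomorphism over $O$. Lemma 2 identifies $L_{2m+1}(U_F)$ with $L_{\pm(2\mu+1)}(U_F^*)$, with degrees raised by $nqt$.

If the sign is $+$, then $n<p$, so $U^*\cong U$, and we get a basis in degrees $nqt+n\mu+j$. If the sign is $-$, we have the dual of $L_{2\mu+1}(U_F)$, and the degrees are $nqt-n\mu-j$. Here $1\le j\le n-1$, so both lists are as required.

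*Case (iii).* Here $nt=p+1$. We prove by a separate induction on $q$ that the assertion holds for $\mu=\lfloor q/n\rfloor$, and that $x^q$ belongs to a homogeneous basis of $L_{2\mu+1}(U_F)$. This is true for $q=1$. For the inductive step, put
$$\nu=2\mu+1\le q,\qquad m=\lfloor pq/n\rfloor=qt-1-\mu .$$

The integrand now has degree at most $p-1$, and its coefficient of $z^{p-1}$ is $\ell(a)=\sum a_jx_j$. Hence $Y_t=Y'+p^{-1}x^p\ell$, with $Y'$ integral and equivariant. By (3),
$$\det\begin{pmatrix}Y'&x^p\\ \ell&-p\end{pmatrix}=-p\det Y_t\in O^\times\delta^{2t}.\tag{4}$$

Now work over $F$, and let $N=\ker(\ell:S\otimes U_F^*\to S)$. This module is generated by Koszul relations. They lift to $O$, where $Y'$ and $Y_t$ agree on them. So $Y'N\subset L_{2t}(U_F)$. Also $x^p\in L_{2t}(U_F)$, since $2t\le p$.

At a height one prime $\mathfrak q$ the map $\ell$ is surjective, because $n\ge3$. Choose a basis $B$ of $N_{\mathfrak q}$ and a vector $a_0$ with $\ell(a_0)=1$. Then $(B,a_0)$ is a basis of $S_{\mathfrak q}\otimes U_F^*$. By (4) modulo $p$, the family $(Y'B,x^p)$ is a basis of $L_{2t}(U_F)_{\mathfrak q}$.

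When $\mathfrak q=(\alpha_H)$, choose $B$ to consist of $s_H$-eigenvectors and $a_0$ to be invariant. Apply the local form of Lemma 2, with exponent $-\nu$, to each of these two bases. It follows that the map
$$\{a\in L_{-\nu}(U_F^*):\langle a,x^q\rangle=0\}\oplus S\longrightarrow L_{2qt-\nu}(U_F),\qquad(a,g)\mapsto Y'^{[q]}a+g\,x^{pq},$$
is well defined and bijective at every height one prime. Both sides are reflexive, so it is an isomorphism.

By induction $x^q$ belongs to a basis of $L_\nu(U_F)$. So the first summand is free on the other members of the dual basis. Since $\deg x^{pq}=nqt-q$, we obtain a basis containing $x^{pq}$, in degrees $nqt-n\mu-j=nm+n-j$ for $1\le j\le n-1$. ∎

For $\nu\ge0$ we have $L_\nu(O^n)\cong S\oplus L_\nu(U)$. If $\tau$ is $U$ or $O^n$ and $L_\nu(\tau)$ is free, then
$$L_\nu(\textstyle\bigwedge^j\tau)=\bigwedge^jL_\nu(\tau).\tag{5}$$
This is checked at height one primes, using that each reflection has a $(-1)$-eigenspace of rank one on $\tau$. The same holds over $\mathbb Q$. In particular, (3) and (5) show that the twists $\mathrm{kz}_m$ fix the hook representations $\bigwedge^jU_{\mathbb Q}$.

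## 6. Shift matrices

Define a class $\mathcal C$ of lattices and a number $h_*$ as follows.

* In case (W), $\mathcal C$ consists of the lattices in irreducible representations, and $h_*=h$. Note that $p\nmid|W|$.
* In case (S) with $p\ge n$, $\mathcal C$ consists of the lattices in irreducible representations that are not hooks, and $h_*=n-1$.

All these representations have $p$-defect zero. So the lattices are projective, self-dual and unique up to isomorphism, and their reductions are absolutely simple. The class $\mathcal C$ is stable under the twists $\mathrm{kz}_m$.

**Proposition 6.** *Every $\tau\in\mathcal C$ is $t$-balanced whenever $h_*|t|\le p$.*

*Proof.* By duality assume $t>0$. Let $\sigma\in\mathcal C$ be a lattice in $\mathrm{kz}_{-1}\tau$. Put
$$\gamma=c_\tau(1)=c_\sigma(1),\qquad\Omega_\tau=\sum_H(1-\tau(s_H))\,d\log\alpha_H .$$
On $M_c(\tau)$ the Dunkl operators are $\nabla_\xi-c\sum_H\alpha_H(\xi)\alpha_H^{-1}(1-s_H)$, where $\nabla=d+c\,\Omega_\tau$. We study equivariant polynomial matrices $Y:S\otimes\sigma\to S\otimes\tau$, homogeneous of degree $\gamma$, such that
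$$dY+c\,\Omega_\tau Y=(c+1)\,Y\Omega_\sigma.\tag{6}$$

**Step 1: a solution polynomial in $c$.** Let $c\ge0$ be an integer. Over $\mathbb Q$ choose equivariant isomorphisms
$$X_c:S\otimes\tau\to\mathbf Q_c(\mathrm{kz}_c\tau),\qquad X_{c+1}:S\otimes\sigma\to\mathbf Q_{c+1}(\mathrm{kz}_c\tau).$$
Their columns are killed by the respective Dunkl operators. This means $dX_c=cX_c\Omega_\tau$ and $dX_{c+1}=(c+1)X_{c+1}\Omega_\sigma$.

Since $\mathbf Q_{c+1}\subset\mathbf Q_c$, the matrix $X_c^{-1}X_{c+1}$ is a polynomial solution of (6). Its determinant is proportional to $\delta_{2,\tau}$. For any solution $Y$, the matrix $X_cYX_{c+1}^{-1}$ is constant and equivariant, hence scalar.

So the solution space of (6) over $\mathbb Q(c)$ is one-dimensional. Choose a generator $Y_\tau(c)$ whose coefficients lie in the factorial ring $O[c]$ and have no common factor. It is nonzero at every complex value of $c$, and nonzero modulo $p$. Moreover,
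$$\det Y_\tau(c)=\beta_\tau(c)\,\delta_{2,\tau},\qquad0\ne\beta_\tau\in O[c].$$

**Step 2: denominators of the roots.** Fix a complex root $c$ of $\beta_\tau$ and put $Y=Y_\tau(c)$. Its kernel is a nonzero proper submodule of $M_{c+1}(\sigma)$.

By [GGOR, §5], $\sigma$ then lies in a non-semisimple block of the Hecke algebra with parameter $e^{2\pi ic}$. By [GU], this parameter is a root of unity whose order $b\ge2$ divides a degree of $W$. So $b\le h$. For $S_n$ and $b=n$, the standard modules of non-hook partitions are simple [BEG2]. Hence $c$ is rational, with denominator $2\le b\le h_*$.

**Step 3: the roots lie in $(-1,0)$.** Keep this $c$ and $Y$. Let $l$ be the rank of $Y$, so $0<l<\operatorname{rk}\tau$. Write
$$\textstyle\bigwedge^lY=f\,u\otimes v,\qquad u\in S\otimes\bigwedge^l\tau,\quad v\in S\otimes\bigwedge^l\sigma^*,$$
where $f,u,v$ are homogeneous and each of $u,v$ has coprime coordinates. Both $u$ and $v$ have positive degree. Otherwise the image or the kernel of $Y$ would define a proper nonzero subrepresentation of $\tau$ or $\sigma$.

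Let $\Omega$ act on exterior powers as a derivation. By (6) there are rational $1$-forms $\omega,\omega'$ with
$$du+c\,\Omega_\tau u=\omega u,\qquad dv-(c+1)v\,\Omega_\sigma=-\omega'v,\qquad d\log f=\omega'-\omega .$$
By coprimality, $\omega$ and $\omega'$ are regular off the arrangement.

Fix $H$ and use bases of $s_H$-eigenvectors. Choose coordinates $u_I$ and $v_J$ that do not vanish identically on $H$. Let $i_H$ and $j_H$ be the numbers of $(-1)$-eigenvectors in $I$ and $J$. Reading off these coordinates shows that $\omega-2c\,i_H\,d\log\alpha_H$ and $\omega'-2(c+1)j_H\,d\log\alpha_H$ are regular along $H$. A polynomial $1$-form invariant under dilations is zero. Therefore
$$\omega=2c\sum_Hi_H\,d\log\alpha_H,\qquad\omega'=2(c+1)\sum_Hj_H\,d\log\alpha_H .$$
Contracting with the Euler field gives
$$\deg u+cl\gamma=2c\sum_H i_H,\qquad\deg v-(c+1)l\gamma=-2(c+1)\sum_H j_H.$$
Hence
$$\frac{\deg u}{c}+\frac{\deg v}{c+1}=2\sum_H(i_H-j_H).\tag{7}$$

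By equivariance, the blocks $Y_{+-}$ and $Y_{-+}$ are odd in $\alpha_H$, and $Y_{--}$ is even. The residue of (6) along $H$ gives $2c\,Y_{--}=2(c+1)Y_{--}$ on $H$. So $\alpha_H^2$ divides $Y_{--}$. The minor $f\,u_Iv_J$ thus vanishes along $H$ to order at least $i_H+j_H$.

On the other hand, $\operatorname{ord}_Hf=2(c+1)j_H-2c\,i_H$. We conclude that $(2c+1)(i_H-j_H)\le0$ for every $H$. By (7),
$$(2c+1)\Big(\frac{\deg u}c+\frac{\deg v}{c+1}\Big)\le0 .$$
This is impossible for $c>0$ and for $c<-1$.

By Steps 2 and 3 and Gauss's lemma,
$$\beta_\tau(c)=\beta_0\prod(bc+a),\qquad\beta_0\in O,\tag{8}$$
where each factor has $0<a<b\le h_*$ and $\gcd(a,b)=1$.

**Step 4: $\beta_0$ is a unit.** We must show that the reduction $\bar Y$ of $Y_\tau(c)$ has full rank over $F(c)(V)$.

*Case (W).* Since $\operatorname{wd}(1)=2|\mathcal A|<p$, Proposition 3 gives an isomorphism $X:S\otimes\sigma\to\mathbf Q_1(\tau)$ over $O$. It solves (6) at $c=0$. Write $\bar Y=c^NZ(c)$ with $Z(0)\ne0$.

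The entries of $Z(0)\bar X^{-1}$ have zero differential, so they are $p$-th powers. They have degree $0$ and poles of order at most $2<p$, so they are constants. By Schur's lemma this nonzero equivariant matrix is invertible. Thus $\det\bar Y\ne0$.

*Case (S).* Work over $F(c)$. The Dunkl operators $y_i$ satisfy
$$[y_i,x_j]=c\,s_{ij}\quad(i\ne j),\qquad[y_i,x_i]=1-c\sum_{j\ne i}s_{ij}.$$
We use the commuting Dunkl–Opdam elements [DO]
$$z_i=x_iy_i-cJ_i,\qquad J_i=\sum_{j<i}s_{ij}.$$
With $S_n$ they satisfy the relations of the degenerate affine Hecke algebra. So symmetric polynomials in the $z_i$ commute with $S_n$. The Knop–Sahi element $\Phi=x_1\cdot(1\,2\,\cdots\,n)$ satisfies
$$z_{i+1}\Phi=\Phi z_i\quad(i<n),\qquad z_1\Phi=\Phi(z_n+1).$$
Consequently the coefficients of $\zeta(T)=\prod_i(T-z_i^p+z_i)$ commute with $S_n$ and $\Phi$, and therefore with all $x_i$.

On vectors killed by all the $y_j$, the element $z_i$ acts as $-cJ_i$. On a simple $S_n$-subquotient of the space of such vectors, $\zeta(T)$ therefore acts by
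$$\prod_i\big(T+(c^p-c)a_i\big),$$
where $\{a_i\}$ is the multiset of contents modulo $p$ attached to its block. This scalar determines the block. In particular $\zeta(T)$ acts on all of $M_c(\tau_F)$ by a scalar $\zeta_\tau$.

Let $M$ be a finitely generated graded module, finite over $S$, on which $\zeta(T)$ acts by $\zeta_\tau$. Its lowest degree part is a sum of copies of $\tau_F$, because $\tau$ has defect zero. So a sum of shifted copies of $M_c(\tau_F)$ maps to $M$, bijectively in that degree. The kernel and cokernel are modules of the same kind that start in higher degree. Iterating, every coefficient of the numerator of the Hilbert series of $M$ over $S$ is divisible by $\operatorname{rk}\tau$. Hence so is the rank of $M$ over $S$.

By (6), the saturation of the image of $\bar Y$ is a nonzero submodule of $M_c(\tau_F)$. It must therefore have full rank.

**Step 5: conclusion.** Let $\tau_j\in\mathcal C$ be a lattice in $\mathrm{kz}_{-j}\tau$. By the uniqueness in Step 1, the columns of the integral matrix
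$$Y_{\tau_0}(0)\,Y_{\tau_1}(1)\cdots Y_{\tau_{t-1}}(t-1)$$
lie in $\mathbf Q_t(\tau)$. Its determinant is $\delta_{2t,\tau}\prod_j\beta_{\tau_j}(j)$. Each factor $bj+a$ arising from (8) lies between $1$ and $h_*t-1<p$. So the scalar is a unit, and Lemma 1(1) applies. ∎

## 7. Proof of Theorem B

By Lemma 1(3),
$$L_{2m+1}(AW)=S\otimes_RQ_m(A).\tag{9}$$
So $Q_m(A)$ is free exactly when $L_{2m+1}(AW)$ is free, and their Hilbert series determine each other. Lemma 1(2) now gives (a)⇒(b). It also shows that (a) implies freeness of $Q_m(F)$.

### (c)⇒(a)

We may assume $m\ge1$. In case (S), Lemma 4 and $p\ne n-1$ give $p\ge n$.

We claim that for some $m'\in\{m,m+1\}$, all $\tau\in\mathcal C$ are $m'$-balanced. Use induction, starting at $m=0$, and Lemma 4.

First, $h_*t\le p$. In case (S) this holds because $(n-1)t\le p+1-t$. In case (W) it holds because the hypothesis excludes (iii). So all $\tau\in\mathcal C$ are $t$-balanced, by Proposition 6.

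If $q=1$, take $m'=t$. Otherwise take $\mu'\in\{\mu,\mu+1\}$ from the induction and put $m'=qt\pm\mu'$. Since $2\mu'\le q$, Lemma 2 identifies $\mathbf Q_{m'}(\tau_F)$ with a shift of $\mathbf Q_{\pm\mu'}(\sigma_F)$ for some $\sigma\in\mathcal C$. Duality and (2) prove the claim.

Now $2m+1=2m'\pm1$. Lemma 2 with $q=1$ gives $L_{2m+1}(\tau)\cong L_{\pm1}(\sigma)$ for some $\sigma\in\mathcal C$. This module is free, because $\sigma$ is projective and $L_1(OW)=S\otimes_RS$. Case (W) follows, since $OW$ is a sum of lattices in $\mathcal C$.

In case (S), Proposition 5 and (5) show that the modules $L_{2m+1}(\bigwedge^jO^n)$ are also free. If $p>n$, every hook lattice is a summand of some $\bigwedge^jO^n$, and we are done.

Let $p=n$. For $1\le j\le p-1$, the lattice $\bigwedge^jO^n$ is induced from $S_j\times S_{p-j}$, so it is projective. Its character is the sum of two consecutive hooks, each of degree prime to $p$. So its reduction is indecomposable. These $p-1$ distinct modules are all the indecomposable projectives of the principal block, which has $p-1$ simple modules. The other blocks have defect zero. Thus $OW$ is a sum of these lattices and of lattices in $\mathcal C$, and (a) follows.

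### (b)⇒(c) in case (W)

By (9) and Lemma 1(2), statement (b) forces $L_{2m+1}(\tau_F)$ and $L_{2m+1}(\tau_{\mathbb Q})$ to have the same Hilbert series for every $\tau\in\mathcal C$. The same then holds for $L_{-2m-1}$, because $L_{-\nu}(\tau)=\delta^{-\nu}L_\nu(\tau\otimes\mathrm{sgn})$.

By Terao's theorem [T], for $j\geq 0$ the module $L_{2j+1}(V_{\mathbb Q})$ has a basis whose degrees are $hj$ plus the exponents of $W$. By duality this holds for all $j\in\mathbb Z$. So its lowest degree is $hj+1$.

Suppose $h\mu\ge q$, where $\mu=\mu_q(m)$. Some $m'\in\{m,-1-m\}$ has the form $qj+\mu$. Take a nonzero $\varphi\in L_{2j+1}(V_F)$ of degree $hj+1$. Then
$$\varphi^{[q]}\in L_{q(2j+1)}(V_F)\subset L_{2m'+1}(V_F)$$
has degree $q(hj+1)\le hm'$. This is a contradiction.

### (b)⇒(c) in case (S)

Under (b), every homogeneous element of $Q_m(F)$ lifts to $Q_m(O)$. Suppose (c) fails, and let $q$ be the largest power of $p$ with $n\mu_q(m)\ge q$. Write $m=qk+r$ with $0\le r<q$. Then
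$$nr\ge q,\qquad n(q-1-r)\ge q.$$
Since $\mu_{qq'}(m)\ge q\,\mu_{q'}(k)$, maximality of $q$ shows that $k$ is admissible.

By Proposition 5 and Lemma 1(3), $L_{2k+1}(F^n)$ has a $W$-invariant basis
$$f^{(0)}=(1,\dots,1),\ f^{(1)},\dots,f^{(n-1)},\qquad\deg f^{(j)}=nk+j\quad(j\ge1).$$
Invariance means $wf_i^{(j)}=f_{w(i)}^{(j)}$. Hence all coordinates $f^{(j)}_i$ lie in the ring $Q_k(F)$.

*Suppose $2r+1\le q$.* As in [RX], $(f_1^{(1)})^q$ is a non-symmetric element of $Q_m(F)$ of degree $q(nk+1)\le nm$. In characteristic zero, all quasi-invariants of degree at most $nm$ are symmetric [FV]. So this element does not lift, a contradiction.

*Suppose $2r+1>q$.* The integer $2r+1-q$ is even, so
$$g=\delta^{2r+1-q}\prod_{j=1}^{n-2}\big(f_j^{(j)}\big)^q\in Q_m(F).$$
Its antisymmetrization over $S_{n-1}$ is
$$\pm\,\delta^{2r+1-q}\Big(\det\big(f_i^{(j)}\big)_{1\le i\le n-1,\ 0\le j\le n-2}\Big)^q .$$
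This is nonzero, because $f^{(0)},\dots,f^{(n-2)}$ are independent and $S_n$ permutes their maximal minors transitively, up to sign.

A lift of $g$ therefore yields a nonzero $S_{n-1}$-anti-invariant in $Q_m(\mathbb Q)$. By Frobenius reciprocity, this gives a nonzero element of $L_{2m+1}(\bigwedge^{n-1}\mathbb Q^n)$ of degree $\deg g$. By (5), the lowest degree of that module is $(n-2)nm+\binom{n-1}2$. But
$$\deg g-(n-2)nm-\binom{n-1}2=nr-(n-1)(q-1)<0,$$
a contradiction. ∎

## 8. Proof of Theorem C

We have seen that (a) implies freeness of $Q_m(F)$. For the converse we use a local cohomology argument of Grothendieck–Lefschetz type.

Put $M=L_{2m+1}(OW)$ and $\bar M=L_{2m+1}(FW)$. By (9) we may assume that $\bar M$ is free, and we must show that $M$ is locally free. If it is not, let $\mathfrak q$ be a minimal prime of its non-free locus. By the characteristic zero theorem, $p\in\mathfrak q$.

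Suppose $\operatorname{ht}\mathfrak q\le3$. The differences $x_i-x_j$ lying in $\mathfrak q$ are the roots of a Young subgroup $G$ of rank at most $2$. Only their conditions survive in $M_{\mathfrak q}$. So $M_{\mathfrak q}$ is a sum of copies of a localization of the module $L_{2m+1}(OG)$ formed for $G$.

If $G=S_3$, this module is free by Theorem B, since $m$ is $3$-admissible and $p\ne2$. Otherwise $G$ is a product of copies of $S_2$. Then $OG$ is a sum of rank one lattices, and the module is again free. Hence $\operatorname{ht}\mathfrak q\ge4$.

Localize at $\mathfrak q$, and write $H^i$ for local cohomology at the maximal ideal. The module $M$ is free on the punctured spectrum. By local duality, $H^2(M)$ has finite length. By Lemma 1(1), the cokernel $C$ of $M/pM\hookrightarrow\bar M$ also has finite length.

Since $\bar M$ has depth at least $3$, we get
$$H^1(M/pM)\cong C,\qquad H^2(M/pM)=0.$$
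So multiplication by $p$ is surjective on $H^2(M)$, and Nakayama's lemma gives $H^2(M)=0$. Also $H^1(M)=0$, since $M$ is reflexive. Therefore $H^1(M/pM)=0$, and $C=0$.

Thus $M/pM=\bar M$ is free, and so $M$ is free at $\mathfrak q$. This contradiction proves the first assertion.

If $p>3m$, then $\mu_q(m)=m$ for all $q\ge p$. So $m$ is $3$-admissible, and it is $n$-admissible exactly when $p>mn$. For $m\geq 1$ the inequality $p>mn$ excludes $p=n-1$. The last assertion now follows from Theorem B. ∎
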